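\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,titlesec}
\usepackage[margin=2.8cm]{geometry}

\titleformat{\section}[block]{\scshape\filcenter\Large}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\bfseries\filcenter\large}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection.}{.5em}{}[.]

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dfl}{\Rightarrow}
\newcommand{\e}{\varepsilon}
\newcommand{\mk}{\diamond}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}

\begin{document}
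\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large A HIGMAN EMBEDDING THEOREM FOR CONVERGENT\\[4pt] PRESENTATIONS: GRAPHS OF FREE GROUPS}

\bigskip
\hrule height 1.5pt
\bigskip

\begin{minipage}{12cm}
\small
\noindent\textbf{Abstract --}
We prove that the fundamental group of every effective graph of free groups, with vertex and edge groups of any countable rank, embeds in a group with a finite convergent presentation. In particular, a subgroup of a finitely generated free group is decidable if, and only if, it is cut out by a centraliser in such a group. Hence the word problem of every finitely generated group, when decidable, is solved by normal forms in a finite convergent presentation \emph{of a group}. We deduce that no computable function bounds the complexity or the Dehn functions of the groups with a finite convergent presentation, and that some of these groups have no finite Gr\"obner--Shirshov basis, for any generators and any monomial order.

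\bigskip
\noindent\textbf{M.S.C. 2020 --} 20F10; 20E06; 20M05; 68Q42.
\end{minipage}
\end{center}

{\small\setcounter{tocdepth}{1}\tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{An overview of the universality problem}

\subsubsection{Convergent presentations and the word problem}
A presentation of a monoid by directed relations $u\dfl v$ is \emph{convergent} when it is terminating and confluent. A finite convergent presentation solves the word problem, since two words are equal exactly when they have the same normal form,~\cite{BookOtto}. Squier showed that this method is not universal: it forces a homological finiteness condition that fails for some monoids and groups with a decidable word problem,~\cite{Squier}. Guiraud and Malbos extended the obstruction to every dimension, in homotopical form, by building a finite polygraphic resolution from each finite convergent presentation,~\cite{GM}.

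\subsubsection{Auxiliary generators}
These finiteness conditions do not pass to subgroups. One can thus try to recover universality by computing in a larger object, as in Higman's theorem that every recursively presented group embeds in a finitely presented one,~\cite{Higman61}. This gives the \emph{embedding problem}: does every finitely generated monoid, or group, with a decidable word problem embed in one with a finite convergent presentation? For groups, Squier's obstruction has recently been shown to disappear in this setting: every finitely presented group embeds in a group of type $\mathrm{F}_\infty$,~\cite{OpenAI}, see also~\cite{BM}. Those results do not provide convergent presentations.

For monoids, the computational side of the problem has been understood since the eighties. Bauer and Otto proved that a finite convergent presentation can have an arbitrarily difficult word problem,~\cite{BauerOtto}, and Bauer solved every decidable word problem by rewriting in two successive phases,~\cite{Bauer}.

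\subsubsection{The case of groups}
These monoids simulate machines by irreversible rules. In a group, a machine also runs backwards and its tape can contain inverse letters. The groups of Boone and Britton,~\cite{Boone,Britton}, of Aanderaa and Cohen,~\cite{AC}, and of Sapir, Birget and Rips,~\cite{SBR}, simulate machines in spite of this. A convergent presentation asks for more: every rewriting sequence must be finite, from every word, whether or not it codes a configuration.

Finite convergent presentations are known for many specific groups, such as constructible soluble groups,~\cite{GrovesSmith}, and iterated Baumslag--Solitar groups,~\cite{HermillerMeier}. The result closest to ours is due to Gray and Linton,~\cite{GL}: a finite graph of finitely generated free groups has a finite convergent presentation, possibly after a free product with a free group. We know of no earlier proof that such presentations of groups can have arbitrarily difficult word problems.

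\subsection{Organisation and main results of the article}

\subsubsection{Mortal machines}
In Section~\ref{S:machines}, we compute any computable function by a queue machine whose transitions can be followed in both directions. We prove that this machine halts on every word, including words with inverse letters, whatever free cancellations are made during the run. We start from two classical devices: machines that halt from every configuration,~\cite{Davis}, and Conway's coding of counters by one integer,~\cite{Conway}.

\subsubsection{The group of a machine}
In Section~\ref{S:group}, we attach to the machine a group $\Gamma$ and a free subgroup $B$, on the pattern of the Boone--Britton construction. We give a finite convergent presentation of $\Gamma$, together with finitely many rules that normalise the cosets of $B$. Then we realise every computable action of a free group, with any computable cocycle, inside $\Gamma/B$. For that, we use Bennett's idea of erasing an input by computing it back from the output,~\cite{Bennett}.

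\subsubsection{The embedding theorem}
In Section~\ref{S:embedding}, we solve the embedding problem for graphs of free groups. The graph may be infinite and the vertex and edge groups may have infinite rank. We only assume that the data are \emph{effective}, in the sense of~\ref{D:effective}.

\begin{quote}
\textbf{Theorem~\ref{T:main}.}
\emph{The fundamental group of every effective graph of free groups embeds in a group with a finite convergent presentation.}
\end{quote}

\subsubsection{Applications}
In Section~\ref{S:applications}, we deduce a convergent version of the characterisation of benign subgroups of free groups, which is the main step in Higman's theorem.

\begin{quote}
\textbf{Theorem~\ref{T:benign}.}
\emph{A subgroup $R$ of a finitely generated free group $F$ is decidable if, and only if, $F$ embeds in a group with a finite convergent presentation that has an element whose centraliser meets $F$ in $R$.}
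\end{quote}

\noindent
With $R$ normal, this reduces every decidable word problem of a group to a comparison of normal forms. We also get the theorem of Bauer and Otto for groups.

\begin{quote}
\textbf{Theorem~\ref{T:complexity}.}
\emph{For every computable function $f$, there is a group $\Lambda$ with a finite convergent presentation such that no finitely generated monoid containing $\Lambda$ has a word problem solvable in time $O(f(n))$.}
\end{quote}

\noindent
We do not solve the embedding problem for all groups. Theorem~\ref{T:benign} represents the word problem of an arbitrary decidable group $F/R$ in a group with a finite convergent presentation, but it does not make $F/R$ a subgroup.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Mortal machines}
\label{S:machines}

In this section and the next one, $F$ is the free group on a non-empty finite set $X$. For a set $A$, we write $A^{\pm}$ for $A\sqcup A^{-1}$. A machine is \emph{mortal} when it has no infinite computation, from any configuration.

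\subsection{Counter machines and arithmetic machines}

\subsubsection{Counter machines}
A \emph{counter machine} has finitely many counters, with values in $\N$, and finitely many states. Each state carries one instruction: increment a counter, decrement a counter, test a counter for zero, print a letter of $X^{\pm}$, or stop. An attempt to decrement a zero counter ends the computation.

\begin{lemma}
\label{L:counter}
Let $f:\N\to\N$ and $c:\N\to F$ be computable. There is a mortal counter machine that, from its initial state with counters $(y,0,\dots,0)$, prints letters $x_1,\dots,x_m$ such that $x_m\cdots x_1=c(y)$, and then stops with counters $(f(y),0,\dots,0)$.
\end{lemma}

\begin{proof}
Call a program \emph{bounded} if it is built from increments and print instructions by sequential composition and by loops
\[
\text{while counter $i$ is non-zero, decrement it and run $P$,}
\]
where $P$ is bounded and does not use counter $i$. By structural induction, a bounded program exits from every configuration. Bounded programs compute all primitive recursive functions,~\cite{MeyerRitchie}, and can do so while preserving their arguments and ignoring the initial contents of their work counters.

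Fix a Turing machine that computes $(f(y),c(y))$. The predicate ``it halts on $y$ within $t$ steps'' is primitive recursive. When it holds, $f(y)$, the length of $c(y)$ and its $i$th letter are given by primitive recursive functions of $y$, $t$ and $i$. Our machine repeatedly increments $t$ and evaluates the predicate by a bounded program, until the answer is positive. Then a bounded program prints $c(y)$ backwards and sets the counters to their final values.

Started anywhere in the main loop, the machine reaches the end of the current pass. The later passes evaluate the predicate correctly, for a fixed $y$ and increasing $t$. So the machine leaves the loop, and it is mortal.
\end{proof}

\subsubsection{Arithmetic machines}
An \emph{arithmetic machine} consists of an integer $d\geq 2$ and a finite set $P$ of states, with, for each state $p$:
\begin{itemize}
\item a \emph{parity} $|p|\in\Z/2$, a \emph{weight} $\omega(p)\in\{0,1\}$ and a \emph{label} $\lambda(p)\in X^{\pm}\cup\{1\}$,
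\item a map $\varphi_p:\Z\to\Z$ such that $\varphi_p(0)=0$ and $\varphi_p(n+1)-\varphi_p(n)$ only depends on $n$ modulo $d$,
\item an injective partial map $\nu_p$ from $\Z/d$ to the set of states of parity $|p|+1$.
\end{itemize}
A configuration is a pair $(p,n)$ in $P\times\Z$. Its successor is $(\nu_p(n),\varphi_p(n))$, when $\nu_p(n)$ is defined. A state $p$ is \emph{terminal} when $\nu_p$ is nowhere defined.

\begin{lemma}
\label{L:arithmetic}
Given finitely many pairs $(f,c)$ as in Lemma~\ref{L:counter}, there is a mortal arithmetic machine that has, for each pair, an odd state $\iota$ of label $1$ with the following property. For every $y\in\N$, the computation from $(\nu_\iota(0),2^y)$ has the form
\[
(p_1,n_1),\ \dots,\ (p_m,n_m),\ (h,0)
\]
with $h$ terminal, every $n_i$ positive, $\sum_i\omega(p_i)n_i=2^{f(y)}$ and $\lambda(p_m)\cdots\lambda(p_1)=c(y)$.
\end{lemma}

\begin{proof}
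Take the disjoint union of the counter machines of Lemma~\ref{L:counter}, with a common number $k$ of counters. Choose distinct primes $\pi_0,\pi_1,\dots,\pi_k$ with $\pi_1=2$, and let $d$ be their product. A non-zero integer $n$ codes the counters whose $i$th value is the exponent of $\pi_i$ in $n$, for $1\leq i\leq k$.

We keep the states of the counter machine and add a terminal state. We leave $\nu_p(n)$ undefined whenever $\pi_0$ divides $n$, and in particular for $n=0$. Otherwise, we translate the instructions as follows.
\begin{itemize}
\item An increment of counter $i$ has $\varphi_p(n)=\pi_in$.
\item A decrement has $\varphi_p(n)=\lfloor n/\pi_i\rfloor$, and $\nu_p(n)$ is only defined if $\pi_i$ divides $n$.
\item A test has $\varphi_p(n)=n$, and $\nu_p(n)$ depends on whether $\pi_i$ divides $n$.
\item A print instruction has $\varphi_p(n)=n$, and its letter as label.
\item A stop instruction has weight $1$ and $\varphi_p=0$, and leads to the terminal state.
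\end{itemize}
All the other weights are $0$ and all the other labels are $1$. Every computation follows one of the counter machine, so it is finite.

To get parities and injectivity, replace $P$ with $P\times\Z/d\times\Z/2$ and let $(p,r,i)$ go to $(\nu_p(n),n,i+1)$ on the residue $n$. Finally, for each pair $(f,c)$ with initial state $p_0$, add an odd state $\iota$ with $\varphi_\iota=0$ and $\nu_\iota$ defined only at $0$, by $\nu_\iota(0)=(p_0,0,0)$. No transition leads to $\iota$, so the machine is still mortal.
\end{proof}

\subsection{Queue machines}

We fix a mortal arithmetic machine.

\subsubsection{The graph of the machine}
The \emph{tape alphabet} $A$ consists of two letters $a_0$ and $a_1$, indexed by $\Z/2$, and one \emph{marker} $m_p$ for each state $p$. Consider the finite graph with vertex set $P\times\Z/d$ and the following \emph{positive edges}. Each edge $e$ has an input letter, a \emph{deposit} $\delta(e)$, which is a word on $A^{\pm}$, a weight $\omega(e)$ and a label $\lambda(e)$:
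\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c|c}
\text{edge} & \text{input} & \text{deposit} & \text{weight} & \text{label}\\ \hline
(p,r)\to(p,r+1) & a_{|p|} & a_{|p|+1}^{\;\varphi_p(r+1)-\varphi_p(r)} & \omega(p) & 1\\
(p,r)\to(\nu_p(r),0) & m_p & m_{\nu_p(r)} & 0 & \lambda(p)
\end{array}
\]
The second edge is present when $\nu_p(r)$ is defined. Each positive edge $e$ has a reverse edge $\ov{e}$, with inverse input, inverse deposit and opposite weight. Since each $\nu_p$ is injective, a vertex has at most one outgoing edge with a given input in $A^{\pm}$.

\subsubsection{Runs}
A \emph{configuration} is a pair $(v,w)$ made of a vertex $v=(p,r)$ and a word $w$ on $A^{\pm}$, not necessarily reduced. We call $p$ the \emph{phase} and $w$ the \emph{queue}. If $e:v\to v'$ is an edge with input $x$, there is a \emph{step}
\[
(v,\,xw)\;\longmapsto\;(v',\,w\,\delta(e)).
\]
A \emph{run} is a sequence of steps and of free cancellations in the queue. If $n\geq 0$ and $(p,n)$ has successor $(p',n')$, there is a run
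\begin{equation}
\label{E:lap}
\big((p,0),\,a_{|p|}^{\,n}\,m_p\big)\;\longmapsto\cdots\longmapsto\;\big((p',0),\,a_{|p'|}^{\,n'}\,m_{p'}\big)
\end{equation}
along positive edges, whose weights add up to $\omega(p)n$ and whose labels multiply to $\lambda(p)$.

\begin{proposition}
\label{P:mortal}
Every run, from every configuration, has finitely many steps.
\end{proposition}

\begin{proof}
Consider a run with infinitely many steps. The number of letters $m_p^{\pm1}$ in the queue is preserved by steps and does not increase under cancellation. So we can assume that it is a constant $N$. If $N=0$, the phase $p$ is constant, and each step consumes a letter $a_{|p|}^{\pm1}$ and deposits none. This is impossible, so $N>0$ and markers are read infinitely often.

Number the readings of markers by $j=1,2,\dots$ The marker deposited at reading $j$ is the one consumed at reading $j+N$. It has the same sign as the marker consumed at reading $j$, and an index of the opposite parity. A marker $m_p$ is read in a phase of parity $|p|$, and $m_p^{-1}$ in a phase of parity $|p|+1$. Hence readings $j$ and $j+N$ take place in phases of opposite parities. Each reading changes the parity of the phase, so $N$ is odd.

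The sequence of signs thus has an odd period, and it cannot alternate. Choose $j$ such that readings $j$ and $j+1$ have the same sign. Let $q_i$ be the phase between readings $j+iN$ and $j+iN+1$, and let $u_i$ be the word on $\{a_0,a_1\}^{\pm}$ read there. The word $u_{i+1}$ is obtained by free cancellations from the word deposited while reading $u_i$, so these two words have the same exponent sum.

Assume that the common sign is positive, and let $n_i$ be the exponent sum of $u_i$. Reading $u_i$ leads from $(q_i,0)$ to $(q_i,n_i)$ and deposits a word of exponent sum $\varphi_{q_i}(n_i)$. The next step deposits the marker of index $\nu_{q_i}(n_i)$, which is later read in phase $q_{i+1}$. Hence
\begin{equation}
\label{E:successor}
q_{i+1}=\nu_{q_i}(n_i)
\qquad\text{and}\qquad
n_{i+1}=\varphi_{q_i}(n_i).
\end{equation}

Assume that the common sign is negative, and let $-n_i$ be the exponent sum of $u_i$. An inverse marker can only be read at residue $0$. So reading $u_i$ leads from $(q_i,n_i)$ to $(q_i,0)$, and deposits a word of exponent sum $-\varphi_{q_i}(n_i)$. The preceding step entered $(q_i,n_i)$ and deposited the inverse of the marker of index $\nu_{q_i}(n_i)$. Reading this letter later leads into phase $q_{i+1}$. So~\eqref{E:successor} holds again.

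In both cases, $(q_i,n_i)_{i\geq 0}$ is an infinite computation of the arithmetic machine, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The group of a machine}
\label{S:group}

We keep the notation of Section~\ref{S:machines} and write $a$ for $a_0$. The symbols $\e$ and $\eta$ denote signs.

\subsection{The presentation}

\subsubsection{Generators and rules}
The alphabet of the presentation $\Sigma$ consists of the following letters and of their formal inverses:
\begin{itemize}
\item the tape letters of $A$, an \emph{end letter} $\ell$ and an \emph{output letter} $b$,
\item two \emph{signals} $\theta_{e,+}$ and $\theta_{e,-}$ for each positive edge $e$,
\item the \emph{heads}: one letter $k_v$ for each vertex $v$, and one letter $s$.
\end{itemize}
The inverses of signals and of heads are also called signals and heads, and we write $\theta_{\ov{e},\e}$ for $\theta_{e,\e}^{-1}$. The rules of $\Sigma$ are the cancellations $yy^{-1}\dfl 1$, for every letter $y$, and the following ones, where $e$ is any edge and $x$ is in $A^{\pm}$:
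\begin{align}
\theta_{e,\e}\,x &\dfl x\,\theta_{e,\e},
\label{R:pass}\\
\theta_{e,\e}\,\ell &\dfl \delta(e)\,\ell\,\theta_{e,\e},
&\theta_{e,\e}\,\ell^{-1} &\dfl \ell^{-1}\,\delta(e)^{-1}\,\theta_{e,\e},
\label{R:deposit}\\
y\,b^{\eta} &\dfl b^{\eta}\,y
&&\text{for every letter } y\neq b^{\pm1},s^{\pm1},
\label{R:b}\\
k_v^{\e}\,x &\dfl b^{\e\omega(e)}\,x\,\theta_{\ov{e},-\e}\,k_{v'}^{\e}\,\theta_{e,\e}
&&\text{if $e:v\to v'$ has input $x$},
\label{R:read}\\
s^{\e}a^{\eta} &\dfl b^{\eta}s^{\e},
&s^{\e}b^{\eta} &\dfl a^{\eta}s^{\e}.
\label{R:swap}
\end{align}
They present a group, denoted by $\Gamma$. Informally, in a word $k_vw\ell$, the head consumes the first letter of $w$ and sends a signal, which crosses $w$ and makes the deposit in front of $\ell$.

\subsubsection{Coset rules}
Let $\mathcal{B}$ be the finite set of words made of the signals $\theta_{e,\e}$, for $e$ positive, and of
\[
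H_s=\ell^{-1}s\,\ell
\qquad\text{and}\qquad
H_h=\ell^{-1}m_h^{-1}\,k_{(h,0)}\,m_h\,\ell,
\]
for each terminal state $h$. Let $B$ be the subgroup of $\Gamma$ generated by $\mathcal{B}$. We introduce a symbol $\mk$ and, for each $\beta$ in $\mathcal{B}$, letters $[\beta]^{\pm1}$. A \emph{marked word} has the form $u\mk\gamma$, where $u$ is a word of $\Sigma$ and $\gamma$ is a word in the letters $[\beta]^{\pm1}$. The system $\Sigma^{\mk}$ acts on marked words by the rules of $\Sigma$, by free cancellation in $\gamma$, and by the \emph{coset rules}
\begin{equation}
\label{R:coset}
\theta_{e,\e}^{\eta}\,\mk\dfl\mk\,[\theta_{e,\e}]^{\eta},
\qquad
s^{\eta}\ell\,\mk\dfl\ell\mk[H_s]^{\eta},
\qquad
k_{(h,0)}^{\eta}m_h\ell\,\mk\dfl m_h\ell\mk[H_h]^{\eta},
\end{equation}
for $e$ positive and $h$ terminal. Each one has the form $u\,\mk\dfl v\mk[\beta]^{\eta}$, with $u=v\beta^{\eta}$ in $\Gamma$.

\subsection{Convergence}

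\begin{proposition}
\label{P:termination}
The system $\Sigma^{\mk}$ terminates.
\end{proposition}

\begin{proof}
We first consider words without heads. To such a word, we associate four natural numbers:
\begin{enumerate}[\bf i)]
\item the number of pairs formed by a signal and a later letter $\ell^{\pm1}$,
\item the length,
\item the number of pairs formed by a signal and a later letter of $A^{\pm}$,
\item the number of pairs formed by a letter other than $b^{\pm1}$ and a later letter $b^{\pm1}$.
\end{enumerate}
This quadruple decreases lexicographically under cancellations, under the rules~\eqref{R:pass},~\eqref{R:deposit} and~\eqref{R:b}, and under the deletion of any letter. So every sequence of these operations is finite.

Now consider an infinite rewriting sequence of marked words. The number of heads never increases, so we can assume that it is constant. Then no heads are cancelled, and only the first coset rule is used. The words have the form
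\[
u_0\,\kappa_1\,u_1\cdots\kappa_r\,u_r\mk\gamma,
\]
where the $\kappa_i$ are the heads. We say that $\kappa_i$ \emph{acts} when it belongs to the source of the applied rule. An action appends letters to $u_{i-1}$, and either deletes the first letter of $u_i$ or, in~\eqref{R:read}, replaces it with a signal.

We prove that each $\kappa_i$ acts finitely often, by downward induction on $i$. By the induction hypothesis, we can assume that nothing is appended to $u_i$ any more. If $\kappa_i=s^{\pm1}$, its actions delete letters of $u_i$, and the first paragraph applies. Otherwise, we note that the numbers of letters $b^{\pm1}$ and $\ell^{\pm1}$ in $u_i$ never increase. So we can assume that they are constant, and every action is then an instance of~\eqref{R:read}.

Let $u$ be the longest prefix of $u_i$ without $\ell^{\pm1}$. If $u$ is not followed by $\ell$, no tape letter ever enters $u$, and each action removes one. Assume that $u$ is followed by $\ell$. Let $w$ be the word formed by the tape letters of $u$, and let $\theta_{e_1,\e_1},\dots,\theta_{e_n,\e_n}$ be its signals, from left to right. If $\kappa_i=k_v^{\pm1}$, we consider the configuration
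\[
\big(v,\;w\,\delta(e_n)\cdots\delta(e_1)\big).
\]
It is unchanged by~\eqref{R:pass},~\eqref{R:deposit},~\eqref{R:b} and by rewriting beyond the letter $\ell$. A cancellation of tape letters or of signals in $u$ induces free cancellations in the queue. An action of $\kappa_i$ induces one step. By Proposition~\ref{P:mortal}, there are finitely many actions.

Once no head acts, each $u_i$ only undergoes the operations of the first paragraph. Eventually, only cancellations in $\gamma$ remain, a contradiction.
\end{proof}

\begin{proposition}
\label{P:convergence}
The systems $\Sigma^{\mk}$ and $\Sigma$ are convergent.
\end{proposition}

\begin{proof}
By Proposition~\ref{P:termination} and Newman's lemma, it suffices to check the critical branchings. No source of a rule contains another one; in particular, $k_{(h,0)}^{\eta}m_h$ is irreducible when $h$ is terminal. Overlaps of two cancellations are trivially confluent, and two families remain.

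\smallskip\noindent
\emph{Overlaps with a cancellation.} For a rule with source $yz$, we have to reduce the word obtained by applying that rule in $y^{-1}yz$ to $z$, and the one obtained in $yzz^{-1}$ to $y$. This is immediate for~\eqref{R:pass},~\eqref{R:b} and~\eqref{R:swap}. For~\eqref{R:deposit}, writing $\theta=\theta_{e,\e}$ and $\delta=\delta(e)$, we have
\begin{align*}
\theta^{-1}\theta\ell &\dfl \theta^{-1}\delta\ell\theta\dfl^*\delta\delta^{-1}\ell\theta^{-1}\theta\dfl^*\ell,
&
\theta\ell\ell^{-1} &\dfl^*\delta\ell\ell^{-1}\delta^{-1}\theta\dfl^*\theta,\\
\theta^{-1}\theta\ell^{-1} &\dfl^* \ell^{-1}\delta\theta^{-1}\delta^{-1}\theta\dfl^*\ell^{-1},
&
\theta\ell^{-1}\ell &\dfl^*\ell^{-1}\delta^{-1}\delta\ell\theta\dfl^*\theta.
\end{align*}
For~\eqref{R:read}, put $n=\e\omega(e)$. Using the rule of the edge $\ov{e}$ in the first line, and that of $k_v^{-\e}$ in the second one, we get
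\begin{align*}
k_v^{\e}xx^{-1}
&\dfl^* b^{n}x\,\theta_{\ov{e},-\e}\;b^{-n}x^{-1}\theta_{e,-\e}\;k_v^{\e}\;\theta_{\ov{e},\e}\theta_{e,\e}
\dfl^* k_v^{\e},\\
k_v^{-\e}k_v^{\e}x
&\dfl^* b^{n}b^{-n}x\,\theta_{\ov{e},\e}\;k_{v'}^{-\e}\;\theta_{e,-\e}\theta_{\ov{e},-\e}\;k_{v'}^{\e}\;\theta_{e,\e}
\dfl^* x.
\end{align*}
A coset rule only overlaps a cancellation on its left. Applying it, then the coset rule of opposite sign, and cancelling $[\beta]^{-\eta}[\beta]^{\eta}$ closes the branching.

\smallskip\noindent
\emph{Overlaps with~\eqref{R:b}.} They have source $ub^{\eta}$, where $u\dfl u'$ is one of the rules~\eqref{R:pass},~\eqref{R:deposit},~\eqref{R:read}, or the first rule of~\eqref{R:swap}. In the first three cases, $b^\eta$ moves to the front on both sides, and we reach $b^{\eta}u'$, up to cancellation of letters $b^{\pm1}$. In the last case, both reducts of $s^{\e}a^{\eta'}b^{\eta}$ rewrite to $b^{\eta'}a^{\eta}s^{\e}$.

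\smallskip
The branchings of $\Sigma$ are closed by rules of $\Sigma$, so $\Sigma$ is convergent as well.
\end{proof}

\begin{corollary}
\label{C:cosets}
The group $B$ is free on $\mathcal{B}$. The words $u$ such that $u\,\mk$ is irreducible form a system of representatives of $\Gamma/B$.
\end{corollary}

\begin{proof}
Let $\gamma$ be a reduced word in the letters $[\beta]^{\pm1}$, and let $\ov{\gamma}$ be the word of $\Sigma$ obtained by removing the brackets. By~\eqref{R:coset}, we have $\ov{\gamma}\,\mk\dfl^*\mk\,\gamma$. Assume that $u\,\mk$ and $u'\mk$ are irreducible and that $u=u'\ov{\gamma}$ in $\Gamma$. Then the irreducible marked words $u\,\mk$ and $u'\mk\gamma$ are equivalent, so $u=u'$ and $\gamma$ is empty. This proves that the representatives are unique and, with $u=u'=1$, that $B$ is free. Their existence follows from termination.
\end{proof}

\subsection{Realisation of computable actions}

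\begin{theorem}
\label{T:action}
Let $F$ act computably on the left on $\N$, and let $c:X\times\N\to F$ be computable. For a suitable mortal arithmetic machine, there exist homomorphisms $w\mapsto\wh{w}$ from $F$ to $\Gamma$ and $o:B\to F$, and elements $g_y$ of $\Gamma$, for $y\in\N$, such that:
\begin{enumerate}[\bf i)]
\item the cosets $g_yB$ are pairwise distinct,
\item for every $x\in X$ and $y\in\N$, the element $g_{xy}^{-1}\,\wh{x}\,g_y$ is in $B$, and its image by $o$ is $c(x,y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{L:arithmetic} to the pairs $(y\mapsto xy,\;c(x,\cdot))$ and $(y\mapsto x^{-1}y,\;1)$, for $x$ in $X$. Put $g_y=a^{2^y}\ell$. The marked words $g_y\mk$ are irreducible, so {\bf i)} follows from Corollary~\ref{C:cosets}. Since $B$ is free on $\mathcal{B}$, we can define $o$ by sending $\theta_{e,+}$ to $\lambda(e)$, for $e$ positive, and the other elements of $\mathcal{B}$ to $1$.

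To a configuration $C=(v,w)$, we associate the element $H(C)=(w\ell)^{-1}k_v(w\ell)$ of $\Gamma$. It is unchanged by free cancellation in the queue. For a step from $C=(v,xw)$ to $C'=(v',w')$ along $e$, the rules give
\[
k_v\,xw\ell=b^{\omega(e)}\,(x\theta_{\ov{e},-})\,k_{v'}\,w'\ell\,\theta_{e,+}
\qquad\text{and}\qquad
xw\ell=(x\theta_{\ov{e},-})\,w'\ell\,\theta_{e,-}.
\]
Since $b$ commutes with all these letters, we get
\begin{equation}
\label{E:step}
H(C)=b^{\omega(e)}\,\theta_{e,-}^{-1}\,H(C')\,\theta_{e,+}.
\end{equation}

Let $\iota$ be the state attached to one of the pairs, say $(f,c')$, and put $K=m_\iota^{-1}k_{(\iota,0)}m_\iota$. One step leads from $C=((\iota,0),\,m_\iota a^{2^y})$ to $((p_1,0),\,a^{2^y}m_{p_1})$, where $p_1=\nu_\iota(0)$. By~\eqref{E:lap} and Lemma~\ref{L:arithmetic}, the run continues to $((h,0),\,m_h)$ with $h$ terminal. The element associated to this last configuration is $H_h$. Iterating~\eqref{E:step}, we find $H(C)=b^{2^{f(y)}}\beta$, with $\beta\in B$ and $o(\beta)=c'(y)$. Since $H(C)=g_y^{-1}Kg_y$, this reads
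\[
K\,a^{2^y}\ell=a^{2^y}b^{2^{f(y)}}\ell\,\beta.
\]

Now fix $x$ in $X$. Let $K_1$ and $K_2$ be the elements $K$ attached to its two pairs, and put $\wh{x}=K_2^{-1}sK_1$. With $n=2^y$ and $n'=2^{xy}$, we have
\[
K_1\,a^n\ell=a^nb^{n'}\ell\,\beta_1,
\qquad
s\,a^nb^{n'}\ell=a^{n'}b^{n}\ell\,H_s,
\qquad
K_2\,a^{n'}\ell=a^{n'}b^{n}\ell\,\beta_2,
\]
where $o(\beta_1)=c(x,y)$ and $o(\beta_2)=1$. Hence $\wh{x}\,g_y=g_{xy}\,\beta_2^{-1}H_s\beta_1$, which proves {\bf ii)}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The embedding theorem}
\label{S:embedding}

\subsection{A twisted HNN extension}

We use Britton's lemma and the normal form theorem for HNN extensions, as stated in~\cite[IV.2]{LS}. Coset rules play here the role of the compatible rewriting systems in the combination theorem of Gray and Linton,~\cite{GL}; we give a direct proof of the case we need.

\subsubsection{The group $\Lambda$}
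Let $\Gamma$ and $B$ be as in Section~\ref{S:group}, and let $\rho:B\to\Gamma$ be any homomorphism. Let $W$ be the semidirect product of $\Gamma\times\Gamma$ by an involution $\sigma$ that exchanges the factors. For $g$ in $\Gamma$, we write $g'=(g,1)$ and $g''=(1,g)$. We consider the HNN extension
\[
\Lambda=\big\langle\, W,\,z \;\big|\; z^{-1}\beta''z=\rho(\beta)'\beta'',\ \beta\in B\,\big\rangle.
\]

\begin{proposition}
\label{P:hnn}
The group $\Lambda$ has a finite convergent presentation.
\end{proposition}

\begin{proof}
The generators are $\sigma$, $z^{\pm1}$ and two copies $y'$ and $y''$ of each letter $y$ of $\Sigma$. We take the rules of $\Sigma$ in each copy and, for all letters $x$ and $y$ of $\Sigma$,
\[
y''x'\dfl x'y'',
\qquad
y'\sigma\dfl\sigma y'',
\qquad
y''\sigma\dfl\sigma y',
\qquad
\sigma\sigma\dfl 1,
\qquad
z^{\e}z^{-\e}\dfl 1.
\]
For each coset rule $u\,\mk\dfl v\mk[\beta]^{\eta}$, we choose a word $w$ of $\Sigma$ that represents $\rho(\beta^{\eta})$, and we add
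\[
u''z\dfl v''\,z\,w'(\beta^{\eta})''
\qquad\text{and}\qquad
u''z^{-1}\dfl v''\,(w^{-1})'\,z^{-1}(\beta^{\eta})''.
\]
These finitely many rules hold in $\Lambda$. So it suffices to prove that they terminate and that distinct irreducible words represent distinct elements.

\smallskip\noindent
\emph{Termination.} In an infinite rewriting sequence, the number of letters $\sigma$ and $z^{\pm1}$ is eventually constant. These letters then cut the word into a fixed number of segments. A rule that involves one of them modifies the end of the segment on its left, and only prepends letters to the segment on its right. We prove, from left to right, that each segment is involved in finitely many steps. We can thus assume that nothing is prepended to the current segment any more. Let $u_1$ and $u_2$ be its projections to the two copies of the alphabet.

If the segment is the last one, or is followed by $\sigma$, then $u_1$ and $u_2$ only undergo rules of $\Sigma$ and deletions of their last letter. There are finitely many such operations: otherwise, keeping the deleted letters would give an infinite rewriting sequence of $\Sigma$. If the segment is followed by $z^{\pm1}$, then $u_2\mk$ evolves by the rules of $\Sigma^{\mk}$, hence finitely often. After that, $u_1$ only undergoes rules of $\Sigma$. In all cases, only the commutations $y''x'\dfl x'y''$ remain, and they terminate.

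\smallskip\noindent
\emph{Normal forms.} An irreducible word has the form $w_0z^{\e_1}w_1\cdots z^{\e_n}w_n$, with no factor $z^{\e}z^{-\e}$. Each $w_i$ has the form $\sigma^ju'v''$, with $j\in\{0,1\}$ and $u$ and $v$ irreducible for $\Sigma$. Moreover, $v\,\mk$ is irreducible when $i<n$. By Corollary~\ref{C:cosets}, the words $\sigma^ju'v''$ with this last property are representatives of the left cosets of $B''$ in $W$. They are also representatives of the left cosets of $\{\rho(\beta)'\beta''\mid\beta\in B\}$, since the second coordinate of an element determines $v$ and $\beta$. The trivial cosets are represented by the empty word. We conclude with the normal form theorem for HNN extensions.
\end{proof}

\subsection{Graphs of free groups}

\subsubsection{Effective graphs of free groups}
\label{D:effective}
Consider a connected graph of groups with countably many vertices and edges, whose vertex groups are countable and free. Let $F$ be the free product of the vertex groups, and let $J$ be the set of edges, each with a chosen orientation. An edge $j$ gives an isomorphism $\psi_j:R_j\to S_j$ between two subgroups of $F$. The graph of groups is \emph{effective} when a basis of $F$ and the set $J$ can be identified with decidable sets of integers, in such a way that:
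\begin{itemize}
\item the relations $w\in R_j$ and $w\in S_j$ are decidable, uniformly in $j$,
\item the map $(j,w)\mapsto\psi_j(w)$, defined for $w\in R_j$, is computable.
\end{itemize}
The maps $\psi_j^{-1}$ are then uniformly computable, by exhaustive search. These are the usual conditions under which Britton's lemma solves the word problem. They hold for every finite graph of finitely generated free groups.

\begin{theorem}
\label{T:main}
The fundamental group of every effective graph of free groups embeds in a group with a finite convergent presentation.
\end{theorem}

\begin{proof}
The fundamental group embeds in the multiple HNN extension
\[
G=\big\langle\,F,\ (t_j)_{j\in J}\;\big|\;t_j^{-1}wt_j=\psi_j(w),\ j\in J,\ w\in R_j\,\big\rangle,
\]
see~\cite[I.5]{Serre}. Sending the basis element of index $i$ to $x_1^{-i}x_2x_1^{i}$ embeds $F$ in the free group on $\{x_1,x_2\}$, with decidable image and computable inverse. By Britton's lemma, $G$ embeds in the corresponding HNN extension of this free group. So we can assume that $F$ is free on $X=\{x_1,x_2\}$.

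\smallskip\noindent
\emph{The action.} The group $F$ acts on the left on
\[
Y=F\;\sqcup\;\bigsqcup_{j\in J}F/R_j\;\sqcup\;\bigsqcup_{j\in J}F/S_j.
\]
Let $\tau(y)$ be the shortlex least representative of a coset $y$. Using these representatives, we identify $Y$ with $\N$ in such a way that the action is computable. For $w$ in $F$, we put
\[
c(w,y)=
\begin{cases}
1 & \text{if } y\in F,\\
\psi_j\big(\tau(wy)^{-1}\,w\,\tau(y)\big) & \text{if } y\in F/R_j,\\
\psi_j^{-1}\big(\tau(wy)^{-1}\,w\,\tau(y)\big) & \text{if } y\in F/S_j.
\end{cases}
\]
This map is computable and satisfies $c(w_1w_2,y)=c(w_1,w_2y)\,c(w_2,y)$. Apply Theorem~\ref{T:action} to its restriction to $X\times Y$. The elements $g_{wy}^{-1}\,\wh{w}\,g_y$ satisfy the same cocycle identity. Hence, for every $w$ in $F$ and $y$ in $Y$,
\begin{equation}
\label{E:cocycle}
g_{wy}^{-1}\,\wh{w}\,g_y\in B
\qquad\text{and}\qquad
o\big(g_{wy}^{-1}\,\wh{w}\,g_y\big)=c(w,y).
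\end{equation}
Since the cosets $g_yB$ are distinct, we also have
\begin{equation}
\label{E:distinct}
g_{y_1}^{-1}\,\wh{w}\,g_{y_2}\in B
\quad\Longleftrightarrow\quad
wy_2=y_1.
\end{equation}
In particular, $w\mapsto\wh{w}$ is injective, because $Y$ contains a free orbit.

\smallskip\noindent
\emph{The homomorphism.} Let $\Lambda$ be the group of Proposition~\ref{P:hnn}, for $\rho(\beta)=\wh{o(\beta)}$. Let $p_j$ and $q_j$ be the elements $g_y''$ attached to the trivial cosets in $F/R_j$ and in $F/S_j$, respectively. Put
\[
U_j=p_j\,z\,p_j^{-1},
\qquad
V_j=q_j\,z\,q_j^{-1},
\qquad
T_j=U_j\,\sigma\,V_j^{-1}.
\]
Let $w$ be in $R_j$, and put $u=\wh{w}$ and $v=\wh{\psi_j(w)}$. By~\eqref{E:cocycle} and the defining relations of $\Lambda$, we have
\[
U_j^{-1}u''U_j=v'u''
\qquad\text{and}\qquad
V_j^{-1}v''V_j=u'v''.
\]
Conjugation by $\sigma$ exchanges $v'u''$ and $u'v''$. Hence $T_j^{-1}u''T_j=v''$, and the assignments $w\mapsto\wh{w}''$ and $t_j\mapsto T_j$ define a homomorphism from $G$ to $\Lambda$.

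\smallskip\noindent
\emph{Injectivity.} This homomorphism is injective on $F$. An element of $G\setminus F$ is represented by a word that contains a letter $t_j^{\pm1}$, and has no factor $t_j^{-1}wt_j$ with $w\in R_j$ and no factor $t_jwt_j^{-1}$ with $w\in S_j$. In this word, we substitute
\[
T_j=p_j\,z\,(p_j^{-1}\sigma q_j)\,z^{-1}q_j^{-1}
\qquad\text{and}\qquad
T_j^{-1}=q_j\,z\,(q_j^{-1}\sigma p_j)\,z^{-1}p_j^{-1}.
\]
The elements in parentheses are not in $\Gamma\times\Gamma$, so they belong to neither of the associated subgroups of $\Lambda$. Between two consecutive stable letters of $G$, we get a factor
\[
z^{-1}\,\big(g_{y_1}^{-1}\,\wh{w}\,g_{y_2}\big)''\,z,
\]
where $y_1$ and $y_2$ are trivial cosets. By~\eqref{E:distinct}, its middle term is in $B''$ only if $y_1=y_2$ and $w$ fixes this coset. This happens exactly for the two excluded kinds of factors. By Britton's lemma, the image of our element is non-trivial.
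\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications and examples}
\label{S:applications}

\subsection{Decidable word problems}

\begin{theorem}
\label{T:benign}
Let $R$ be a subgroup of a finitely generated free group $F$. The following assertions are equivalent:
\begin{enumerate}[\bf i)]
\item membership in $R$ is decidable,
\item the group $\langle F,t\mid tw=wt,\ w\in R\rangle$ embeds in a group with a finite convergent presentation,
\item there are a group $\Lambda\supseteq F$ with a finite convergent presentation and an element $t$ of $\Lambda$ whose centraliser meets $F$ in $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{T:main}, applied to one vertex and one loop, shows that {\bf i)} implies {\bf ii)}. By Britton's lemma, {\bf ii)} implies {\bf iii)}. Finally, {\bf iii)} implies {\bf i)}, because $\Lambda$ has a decidable word problem.
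\end{proof}

\begin{corollary}
Let $G=F/R$ be a finitely generated group with a decidable word problem. There are a group $\Lambda\supseteq F$ with a finite convergent presentation and an element $t$ of $\Lambda$ such that two elements $u$ and $v$ of $F$ are equal in $G$ if, and only if, $utu^{-1}$ and $vtv^{-1}$ have the same normal form.
\end{corollary}

\begin{proof}
In the group given by Theorem~\ref{T:benign}, both conditions say that $u^{-1}v$ commutes with $t$.
\end{proof}

\subsection{Complexity and completion}

\begin{theorem}
\label{T:complexity}
For every computable function $f$, there is a group $\Lambda$ with a finite convergent presentation such that no finitely generated monoid containing $\Lambda$ has a word problem solvable in time $O(f(n))$.
\end{theorem}

\begin{proof}
We can assume that $f$ is increasing and that $f(n)\geq n^2$. By diagonalisation, there is a decidable set $D\subseteq\N$ such that every algorithm for $D$ takes more than $nf(n^2)$ steps on infinitely many integers $n$. In the free group on $\{x,y\}$, the elements $y_n=x^{-n}yx^n$, for $n\in\Z$, form a basis of the normal closure of $y$. So the subgroup $R$ generated by the $y_n$ with $n\in D$ is decidable, and it contains $y_n$ exactly when $n\in D$.

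Take $\Lambda$ and $t$ as in Theorem~\ref{T:benign}. In any finitely generated monoid that contains $\Lambda$, the condition $n\in D$ is equivalent to $ty_n=y_nt$, an equality between words of length $O(n)$. Solving it in time $O(f(Cn))$, for a constant $C$, would contradict the choice of $D$.
\end{proof}

\begin{corollary}
No computable function bounds the Dehn functions of all the groups with a finite convergent presentation. No finitely generated monoid with a decidable word problem contains all these groups.
\end{corollary}

\begin{proof}
A computable bound on Dehn functions yields a computable bound on the time needed to solve the word problem, by exhaustive search. Both assertions thus follow from Theorem~\ref{T:complexity}.
\end{proof}

\subsubsection{Monomial orders}
A \emph{monomial order} is a well-order on words that is compatible with concatenation. A \emph{finite Gr\"obner--Shirshov basis} of a monoid is a finite convergent presentation whose rules decrease for some monomial order. This is what the Knuth--Bendix procedure returns when it succeeds with a shortlex, weighted or wreath order.

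\begin{corollary}
There is a group with a finite convergent presentation that embeds in no monoid with a finite Gr\"obner--Shirshov basis.
\end{corollary}

\begin{proof}
In a monomial order, the empty word is the least element, so every subsequence of a word is smaller than or equal to that word. Consider a finite Gr\"obner--Shirshov basis with at most $C$ letters and rules of length at most $C$. In a rewriting sequence $w_0\dfl w_1\dfl\cdots$ with $w_0$ of length at most $n$, the word $w_i$ has length at most $n+Ci$ and is a subsequence of no later $w_j$.

By Higman's lemma,~\cite{Higman52}, and K\"onig's lemma, there are finitely many sequences of words with these two properties. Their maximal length $h(C,n)$ is computable by exhaustive search, and it is at most $h(n,n)$ for $n\geq C$. So there is one computable function $f$ such that every monoid with a finite Gr\"obner--Shirshov basis has a word problem solvable in time $O(f(n))$. We conclude with Theorem~\ref{T:complexity}.
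\end{proof}

\subsection{Examples}

\begin{example}
The additive group $\Q$ is the fundamental group of a ray of infinite cyclic groups $\langle x_n\rangle$, for $n\geq 1$, glued by $x_n=x_{n+1}^{n+1}$. This graph of groups is effective. So $\Q$ embeds in a group with a finite convergent presentation.
\end{example}

\begin{example}
Let $K$ be the free group on $\N$, and let $(\psi_j)_{j\in\N}$ be a uniformly computable family of automorphisms of $K$. The semidirect product of $K$ by the free group on the $\psi_j$ is the fundamental group of an effective graph of free groups with one vertex. So it embeds in a group with a finite convergent presentation. This applies in particular to $K\rtimes_\psi\Z$, for every computable automorphism $\psi$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
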